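\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[scale=0.7]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{conv}{Convention}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Simp}{\mathbf{Simp}}
\newcommand{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Str}{Str}

\title{Mal'tsev operations for simplicial objects in Taylor varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
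We show that a simplicial set admits a Mal'tsev operation if and only if it is a Kan complex and admits a Taylor operation. Thus a connected space is an $H$-space as soon as it satisfies, up to homotopy, some system of idempotent identities that cannot be satisfied by projections. The multiplication is obtained from the unique fixed point of a contraction along the Postnikov tower, and is therefore natural. We deduce the same result for the connected objects of any $\infty$-topos. We also prove that the connected simplicial algebras of any Taylor variety have the same homotopy theory as the connected models of a Mal'tsev theory.
\end{abstract}

\maketitle

\section*{Introduction}

Simplicial groups are Kan complexes because of the Mal'tsev operation $xy^{-1}z$. In fact, by a theorem of Carboni, Kelly and Pedicchio, a regular category is a Mal'tsev category exactly when all its simplicial objects satisfy the Kan condition \cite{CKP93}. This makes Mal'tsev categories a natural setting for algebraic homotopy theory. Duvieusart \cite{D21} developed in that setting a fundamental groupoid and a Galois theory of simplicial objects, and related them to commutators. Balderrama and Pstr\k{a}gowski \cite{BP26} have recently extended the link with the Kan condition to $\infty$-categorical algebraic theories. They also show that a space has a Mal'tsev operation up to homotopy if and only if its components are $H$-spaces.

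One may then ask how special the Mal'tsev identities really are for homotopy theory. In universal algebra they belong to a long hierarchy of idempotent conditions. The weakest non-trivial one is the existence of a \emph{Taylor operation}, and it was itself discovered through topology: Taylor proved in 1977 that a variety has such an operation if and only if all its topological algebras have abelian fundamental groups \cite{T77}. The classical reason for a fundamental group to be abelian is an $H$-space structure. The question is whether this is always the reason here.

The answer is easy when some binary term, in which the base point may appear, acts invertibly in each variable on the homotopy groups. This covers spaces with a mean, studied by Eckmann, Ganea and Hilton \cite{EGH62} and by Weinberger \cite{W04}, as well as algebras in congruence modular varieties. Other results concern particular spaces. Taylor treated spheres and several further examples, even for non-idempotent identities \cite{T00}. Finite posets and finite simplicial complexes with a combinatorial Taylor operation have contractible components \cite{LZ05,M24}. On the algebraic side, a finite solvable algebra with a Taylor term has a Mal'tsev term \cite{HM88}, but an infinite abelian one need only be a subreduct of a module \cite{KS98}. Accordingly, a general Taylor operation produces no binary term of the above kind (Example~\ref{ex:siggers}), and to our knowledge the question has remained open.

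The purpose of this paper is to answer it in full. We prove that
\begin{quote}
\emph{a simplicial set has a Mal'tsev operation if and only if it is a Kan complex and has a Taylor operation.}
\end{quote}
So for homotopy types the Mal'tsev condition is the \emph{weakest} non-trivial idempotent condition. No finiteness or coherence assumption is needed, and it is even enough that the Taylor identities hold on homotopy groups (Theorem~\ref{thm:main}). The result is natural in a strong sense. It holds for connected objects in every $\infty$-topos (Theorem~\ref{thm:topos}), and the homotopy theory of connected algebras in any Taylor variety is that of a Mal'tsev theory (Theorem~\ref{thm:theories}).

Since the multiplication cannot be given by a term, we obtain it by solving an equation. The Taylor operation turns any self-map that doubles homotopy classes into a multiplication, and hence into a new doubling map. We show that this process gains one Postnikov stage at each step, because Postnikov towers consist of central extensions in the sense of commutator theory. It therefore has a unique fixed point. The pattern of this argument is that of the lemma of Lubin and Tate on formal groups \cite{LT65}.

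The first section collects what we need on Taylor operations and Postnikov towers. The second contains the fixed point theorem. In the third we characterize the Kan complexes with a Mal'tsev operation, and draw consequences for varieties and for polyhedra. The fourth deals with diagrams and sheaves, and the last one with algebraic theories.

\section{Preliminaries}

\subsection{Mal'tsev and Taylor operations}

Let $X$ be an object of a category with finite products. A \emph{Mal'tsev operation} on $X$ is a morphism $p\colon X^3\to X$ such that $p(x,y,y)=x$ and $p(x,x,y)=y$.

\begin{defn}
A \emph{Taylor operation} on $X$ is a morphism $t\colon X^n\to X$ which is idempotent, i.e.\ $t(x,\dots,x)=x$, and which satisfies for each $1\leq i\leq n$ an identity
\begin{equation}\label{eq:taylor}
t(u_{i1},\dots,u_{in})=t(v_{i1},\dots,v_{in}),
\end{equation}
where all $u_{ij},v_{ij}$ belong to $\{x,y\}$, with $u_{ii}=x$ and $v_{ii}=y$. We call the pair of matrices $(u,v)$ the \emph{type} of $t$.
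\end{defn}

The $i$-th identity prevents $t$ from being the $i$-th projection. A Mal'tsev operation is a Taylor operation, since $p(x,x,y)=p(y,y,y)=p(y,x,x)$. So are the meet of a semilattice and the midpoint operation of a convex set.

\begin{prop}[\cite{T77}]\label{prop:taylor}
For a variety $\V$, the following are equivalent:
\begin{enumerate}
\item some term of $\V$ is a Taylor operation;
\item the clone of idempotent terms of $\V$ has no homomorphism to the clone of projections on a two-element set;
\item all fundamental groups of topological algebras in $\V$ are abelian.
\end{enumerate}
\end{prop}

Such a variety is called a \emph{Taylor variety}. To a type $(u,v)$ we attach the integers
\[c_{ij}=\begin{cases}0&\text{if }(u_{ij},v_{ij})=(x,y),\\ 1&\text{if }u_{ij}=v_{ij},\\ 2&\text{if }(u_{ij},v_{ij})=(y,x).\end{cases}\]
Note that $c_{ii}=0$. The commutativity in the next lemma is due to Taylor.

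\begin{lemma}\label{lem:group}
Let $G$ be a group, and let $t\colon G^n\to G$ be a homomorphism which is a Taylor operation of type $(u,v)$. Then $G$ is abelian, and $t(x_1,\dots,x_n)=\sum_j r_jx_j$ for endomorphisms $r_j$ such that
\begin{equation}\label{eq:linear}
\sum_j r_j=1\qquad\text{and}\qquad\sum_j c_{ij}r_j=1\quad\text{for all }i.
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j$ be the restriction of $t$ to the $j$-th factor. The subgroups $G_j=r_j(G)$ commute with one another, and they generate $G$ by idempotence. Setting $y=1$ in the $i$-th identity expresses $r_i(x)$ as a product of elements of the $G_j$ with $j\neq i$, so $r_i(x)$ centralizes $G_i$. Hence every $G_i$ is abelian, and so is $G$. In additive notation, idempotence gives $\sum_jr_j=1$, and the same substitution gives $\sum_j(c_{ij}-1)r_j=0$.
\end{proof}

\subsection{Diagrams of spaces}

We write $\Sp$ and $\Sp_*$ for the $\infty$-categories of spaces and of pointed spaces \cite{L09}. An operation on an object of an $\infty$-category is called Mal'tsev or Taylor if it is so in the homotopy category. We say \emph{strict} when we want to stress that identities hold on the nose. Connected spaces are non-empty. A connected space is \emph{simple} if its fundamental group is abelian and acts trivially on the higher homotopy groups.

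A \emph{pointed diagram} is a functor $X\colon J\to\Sp_*$, where $J$ is a small $\infty$-category. Products, fibres, homotopy groups and the Postnikov truncations $P_m$ are computed pointwise. A diagram is called connected, simple or $m$-truncated if all its values are. A map of connected diagrams that induces isomorphisms on homotopy groups is an equivalence. The functors $P_m$ preserve finite products, and $X\simeq\lim_mP_mX$.

Maps and homotopies between pointed diagrams are always pointed. We write $\Map(B,X)$ for the mapping space, $[B,X]$ for its set of components, and $*$ for the constant map. Every map $X^a\to X$ induces an $a$-ary operation on $[B,X]$. A \emph{unital multiplication} on $X$ is a map $\mu\colon X\times X\to X$ with $\mu(x,*)\simeq x$ and $\mu(*,y)\simeq y$. An \emph{$H$-space} is a pointed space that has one.

\subsection{Postnikov towers and centrality}

Fix $m\geq0$. Let $Y$ be a simple, connected, $(m+1)$-truncated pointed diagram. Put $A=\pi_{m+1}Y$, and let $q\colon Y\to Y'=P_mY$ be the canonical map. For a map $f\colon Y^a\to Y$ we write $f'=P_mf$, and we write the induced homomorphism $A^a\to A$ as $\sum_jf_jx_j$.

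\begin{prop}\label{prop:postnikov}
There is a map $k\colon Y'\to K(A,m+2)$ with fibre $Y$ such that, for all $B$ and all $f\colon Y^a\to Y$, the following hold.
\begin{enumerate}
\item For $x_1,\dots,x_a\in[B,Y']$ we have $kf'(x_1,\dots,x_a)=\sum_jf_jk(x_j)$ in the group $[B,K(A,m+2)]$.
\item The abelian group $[B,K(A,m+1)]$ acts on $[B,Y]$, its orbits are the fibres of $[B,Y]\to[B,Y']$, and
\[f(x_1+\alpha_1,\dots,x_a+\alpha_a)=f(x_1,\dots,x_a)+\sum_jf_j\alpha_j.\]
\item If $g\colon Y'\to Y'$ satisfies $kg=2k$, then $g\simeq P_m\tilde g$ for a map $\tilde g\colon Y\to Y$ which induces multiplication by $2$ on $A$.
\end{enumerate}
\end{prop}

\begin{proof}
We recall the standard construction, since we need its functoriality. Let $K$ be the $(m+2)$-truncation of the cofibre of $q$, and let $k\colon Y'\to K$ be the canonical map. As $Y$ is simple, the relative Hurewicz theorem shows that $K\simeq K(A,m+2)$ and that $Y$ is the fibre of $k$; see \cite[Section~4.3]{H02}. This fibre sequence is functorial in $Y$, so the construction applies to diagrams. It preserves finite products, as one sees on homotopy groups. Moreover, the functor $K(-,m+2)$ from abelian groups to $\Sp_*$ is fully faithful. Hence $f$ extends to a morphism of fibre sequences whose last component is induced by $\sum_jf_jx_j$. This gives (1).

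Applying $\Map(B,-)$ gives a fibre sequence of spaces. Statement (2) describes the natural action of the fundamental group of its base on the components of its fibre. In (3), a homotopy $kg\simeq2k$ induces the required map on the fibres of $k$.
\end{proof}

When $Y$ has a multiplication, the kernel of $[B,Y]\to[B,Y']$ satisfies the term condition which defines central congruences. This is the content of the next lemma.

\begin{lemma}\label{lem:central}
Assume that some map $\nu\colon Y\times Y\to Y$ induces the addition on all homotopy groups. Let $f\colon Y^a\to Y$ be a map, and let $z,z'\in[B,Y]^a$ be such that $qz_j=qz'_j$ for all $j$, and $z_i=z'_i$ for some $i$. If $f(z)=f(z')$, then this equality remains true when $z_i$ and $z_i'$ are both replaced by an arbitrary $y\in[B,Y]$.
\end{lemma}

\begin{proof}
We first show that all elements of $[B,Y]$ have the same stabilizer for the action of Proposition~\ref{prop:postnikov}(2). The map $(x,w)\mapsto(x,\nu(x,w))$ is an equivalence of $Y\times Y$. So for any $x,x'\in[B,Y]$ there is $w$ with $\nu(x,w)=x'$. If $x+\beta=x$, then
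\[x'+\beta=\nu(x+\beta,w)=\nu(x,w)=x'.\]

Now write $z'_j=z_j+\alpha_j$ with $\alpha_i=0$, and put $\beta=\sum_jf_j\alpha_j$. By hypothesis $\beta$ fixes $f(z)$, so it fixes every element. After the replacement of the $i$-th entries, the two values of $f$ still differ by $\beta$, and so they are equal.
\end{proof}

\section{The multiplication defined by a Taylor operation}

\begin{conv}
From now on we fix a type $(u,v)$ of arity $n$. A \emph{Taylor diagram} is a connected pointed diagram $X$ with a map $t\colon X^n\to X$ which induces a Taylor operation of type $(u,v)$ on each homotopy group of each value of $X$. We do not ask that $t$ itself satisfy any identity.
\end{conv}

The truncations $P_mX$ of a Taylor diagram are again Taylor diagrams.

\begin{lemma}\label{lem:simple}
A Taylor diagram is simple. On its homotopy groups, $t$ induces $\sum_jr_jx_j$ for natural endomorphisms $r_j$ satisfying \eqref{eq:linear}.
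\end{lemma}

\begin{proof}
We may work with a single value of $X$. For $m\geq2$, the map $t$ induces a homomorphism $G^n\to G$, where $G=\pi_mX\rtimes\pi_1X$. The two sides of each required identity are homomorphisms that agree on both factors of the semidirect product, so this is a Taylor operation on $G$. By Lemma~\ref{lem:group}, $G$ is abelian and \eqref{eq:linear} holds.
\end{proof}

We now give the main construction. It makes sense for any pointed object $X$ of an $\infty$-category with finite products, equipped with a pointed map $t\colon X^n\to X$. Given a pointed map $d\colon X\to X$, put $d^{(0)}=*$, $d^{(1)}=1_X$ and $d^{(2)}=d$, and define
\[\sigma_i=(d^{(c_{i1})},\dots,d^{(c_{in})})\colon X\to X^n,\qquad h_i=t\sigma_i\colon X\to X.\]
We call $d$ \emph{admissible} if $h_1,\dots,h_n$ are equivalences. In that case
\[s_i=(s_{i1},\dots,s_{in})=\sigma_ih_i^{-1}\]
is a section of $t$, and $s_{ii}=*$ because $c_{ii}=0$. The $i$-th variable of $t$ is thus left free, and we use it to define a binary operation
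\[x\oplus_iy=t(s_{i1}x,\dots,s_{i,i-1}x,\ y,\ s_{i,i+1}x,\dots,s_{in}x).\]
It satisfies $x\oplus_i*\simeq ts_i(x)\simeq x$. Finally we set
\[\nu_d(x,y)=(\cdots((x\oplus_1y)\oplus_2y)\cdots)\oplus_ny,\qquad \Phi(d)(x)=\nu_d(x,x).\]

We have $\nu_d(x,*)\simeq x$. If the map $\ell_d=\nu_d(*,-)$ is an equivalence, it follows that
\begin{equation}\label{eq:mu}
\mu_d(x,y)=\nu_d(x,\ell_d^{-1}y)
\end{equation}
is a unital multiplication.

These formulas only involve composition, pairing and the inversion of equivalences. Hence $\Phi$ is a map of spaces, defined on the union of the admissible components of $\Map(X,X)$, and it is natural with respect to product-preserving functors.

\begin{defn}
We denote by $\Fix(X)$ the space of admissible maps $d$ equipped with a homotopy $d\simeq\Phi(d)$. For a Taylor diagram $X$, we denote by $D(X)$ the union of the components of $\Map(X,X)$ whose elements induce multiplication by $2$ on all homotopy groups.
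\end{defn}

\begin{lemma}\label{lem:double}
Let $X$ be a Taylor diagram. Every $d\in D(X)$ is admissible. For every admissible $d$, the map $\nu_d$ induces the addition on homotopy groups, so that $\ell_d$ is an equivalence and $\Phi(d)\in D(X)$.
\end{lemma}

\begin{proof}
If $d\in D(X)$, then $h_i$ induces $\sum_jc_{ij}r_j=1$ on homotopy groups. If $d$ is admissible, $\oplus_i$ induces a homomorphism that sends $(x,0)$ to $x$ and $(0,y)$ to $r_iy$. Thus $\nu_d$ induces $x+\sum_ir_iy=x+y$.
\end{proof}

In particular, $\Phi$ restricts to a self-map of $D(X)$, and $\Fix(X)$ is the homotopy equalizer of this self-map and the identity. The next two lemmas express that $\Phi$ gains one Postnikov stage, first for existence and then for uniqueness. In both of them $X$ is a Taylor diagram and $m\geq 0$.

\begin{lemma}\label{lem:lift}
If $d\in D(P_mX)$, then $\Phi(d)$ is the truncation of an element of $D(P_{m+1}X)$.
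\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:postnikov} to $Y=P_{m+1}X$. Let $x,y\in[B,P_mX]$. Since $ts_i(x)=x$ and $s_{ii}=*$, part (1) gives
\[k(x)=\sum_{j\neq i}r_jk(s_{ij}x).\]
Using part (1) again, we find
\[k(x\oplus_iy)=\sum_{j\neq i}r_jk(s_{ij}x)+r_ik(y)=k(x)+r_ik(y).\]
Therefore $k(\nu_d(x,y))=k(x)+\sum_ir_ik(y)=k(x)+k(y)$. Taking for $x$ and $y$ the identity of $P_mX$, we obtain $k\Phi(d)=2k$, and part (3) concludes the proof.
\end{proof}

\begin{lemma}\label{lem:contract}
If $d,d'\in D(P_{m+1}X)$ satisfy $P_md\simeq P_md'$, then $\Phi(d)\simeq\Phi(d')$.
\end{lemma}

\begin{proof}
Put $Y=P_{m+1}X$, and let $s_i'$ and $\oplus_i'$ be the maps constructed from $d'$. By naturality, $P_ms_i\simeq P_ms_i'$. So for $x\in[B,Y]$ the tuples $z=s_i(x)$ and $z'=s'_i(x)$ have the same image in $[B,P_mX]^n$. They also satisfy $z_i=*=z_i'$ and $t(z)=x=t(z')$.

The map $\nu_d$ induces the addition on homotopy groups, so Lemma~\ref{lem:central} applies. It shows that $x\oplus_iy=x\oplus_i'y$ for all $y\in[B,Y]$. Taking for $x$ and $y$ the projections of $B=Y\times Y$, we get $\oplus_i\simeq\oplus_i'$ for all $i$. Hence $\Phi(d)\simeq\Phi(d')$.
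\end{proof}

\begin{thm}\label{thm:fixed}
For every Taylor diagram $X$, the space $\Fix(X)$ is contractible. In particular, $X$ has a canonical unital multiplication, given by \eqref{eq:mu}.
\end{thm}

\begin{proof}
We first treat a truncation $P_mX$, and write $D=D(P_mX)$. The space $D(P_0X)$ is contractible. By induction on $m$, Lemma~\ref{lem:lift} shows that $D$ is non-empty, and Lemma~\ref{lem:contract} shows that $\Phi^m$ is constant on $\pi_0D$.

We claim that $\Phi^m\colon D\to D$ is in fact homotopic to a constant map. For a space $K$, let $X_K$ be the composite of $X$ with the projection $J\times K\to J$. This is again a Taylor diagram, and there is an equivalence
\[D(P_mX_K)\simeq D^K\]
compatible with $\Phi$. By the previous paragraph applied to $X_K$, composition with $\Phi^m$ is constant on the set of free homotopy classes of maps $K\to D$. The claim follows by taking $K=D$ and comparing the identity with a constant map.

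Consequently $\Phi$ has exactly one fixed point on $\pi_0D$. Choose a point $d$ of this component and a path from $d$ to $\Phi(d)$. Then $\Phi$ induces an endomorphism $\varphi$ of each group $\pi_r(D,d)$, and $\varphi^m$ is trivial. The projection $\Fix(P_mX)\to D$ lands in the component of $d$, and its fibre is the loop space of $D$. The boundary maps in its long exact sequence are
\[\pi_r(D,d)\to\pi_r(D,d),\qquad a\mapsto a^{-1}\varphi(a).\]
For $r=1$ this is the orbit map for the action of $\pi_1(D,d)$ on the components of the fibre. All these maps are bijective, because $a^{-1}\varphi(a)=b$ has the unique solution
\[a=\varphi^{m-1}(b^{-1})\cdots\varphi(b^{-1})\,b^{-1}.\]
Thus $\Fix(P_mX)$ is contractible.

We now pass to the limit. We have
\[\Map(X,X)\simeq\lim_m\Map(X,P_mX)\simeq\lim_m\Map(P_mX,P_mX),\]
and this restricts to an equivalence $D(X)\simeq\lim_mD(P_mX)$. The truncations form a tower of product-preserving functors, so this equivalence is compatible with $\Phi$. As equalizers commute with limits, $\Fix(X)\simeq\lim_m\Fix(P_mX)$ is contractible. The last statement follows from Lemma~\ref{lem:double}.
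\end{proof}

\begin{coro}
Let $(X,t)$ and $(X',t')$ be connected pointed spaces with operations that are Taylor of the same type on homotopy groups. Every pointed map $f\colon X\to X'$ such that $ft\simeq t'f^n$ preserves the canonical multiplications up to homotopy.
\end{coro}

\begin{proof}
The map $f$, together with a homotopy $ft\simeq t'f^n$, is a Taylor diagram indexed by $J=[1]$. A point of $\Fix(f)$ restricts to points of the contractible spaces $\Fix(X)$ and $\Fix(X')$.
\end{proof}

\section{Characterization of the Kan complexes with a Mal'tsev operation}

We need two lemmas, one to introduce base points and one to make identities strict. We write $\delta$ for diagonal maps.

\begin{lemma}\label{lem:point}
Let $t$ be a Taylor operation up to homotopy on a space $X$, and choose a homotopy $t\delta\simeq1_X$. For every point $x$, this homotopy makes $t$ a pointed operation on the component of $x$, and that operation induces a Taylor operation of the same type on each $\pi_m(X,x)$.
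\end{lemma}

\begin{proof}
The homotopy gives a path from $t(x,\dots,x)$ to $x$. With this choice $t\delta\simeq 1_X$ as pointed maps, so the induced operations are idempotent. The two sides of \eqref{eq:taylor} are pointed maps $X^2\to X$ which are freely homotopic. The homomorphisms that they induce thus differ by the action of an element $\gamma\in\pi_1(X,x)$. On the diagonal both homomorphisms are the identity, so $\gamma$ acts trivially.
\end{proof}

For a small category $J$, we give the category of functors from $J$ to simplicial sets its injective model structure, whose cofibrations are the monomorphisms. It presents $\Fun(J,\Sp)$ \cite[Proposition~4.2.4.4]{L09}. When $J$ is trivial, the fibrant objects are the Kan complexes.

\begin{lemma}\label{lem:strict}
An injectively fibrant diagram $X$ that has a Mal'tsev operation up to homotopy has a strict one.
\end{lemma}

\begin{proof}
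In this proof, mapping spaces are unpointed. Restriction along a monomorphism is a Kan fibration between spaces of maps into $X$. So we may first deform the given operation $p$ in such a way that $p(x,y,y)=x$ strictly.

Put $g(x,y)=p(x,x,y)$, and let $\mathrm{pr}_2\colon X^2\to X$ be the second projection. Then $g$ and $\mathrm{pr}_2$ are homotopic, and both lie in the fibre over $1_X$ of the fibration
\[\delta^*\colon\Map(X^2,X)\to\Map(X,X).\]
This fibration has the section $f\mapsto f\,\mathrm{pr}_2$, which passes through $\mathrm{pr}_2$. It is therefore surjective on fundamental groups at $\mathrm{pr}_2$, and so $g$ and $\mathrm{pr}_2$ lie in the same component of the fibre. In other words, they are homotopic relative to the diagonal.

The union $U\subset X^3$ of the subobjects $\{x=y\}$ and $\{y=z\}$ is the pushout of two copies of $X^2$ along the diagonal. We can thus glue our homotopy on the first copy to the constant homotopy on the second. Extending the result along $U\to X^3$ deforms $p$ into a strict Mal'tsev operation.
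\end{proof}

\begin{thm}\label{thm:main}
For a Kan complex $X$, the following conditions are equivalent:
\begin{enumerate}
\item $X$ has a strict Mal'tsev operation;
\item $X$ has a strict Taylor operation;
\item $X$ has a Taylor operation up to homotopy;
\item every component $C$ of $X$ has a pointed map $C^n\to C$, for some $n$, which induces Taylor operations of one and the same type on all homotopy groups of $C$;
\item every component of $X$ is an $H$-space.
\end{enumerate}
In particular, a simplicial set has a strict Mal'tsev operation if and only if it is a Kan complex and has a Taylor operation.
\end{thm}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Lemma~\ref{lem:point} gives $(3)\Rightarrow(4)$, and Theorem~\ref{thm:fixed} gives $(4)\Rightarrow(5)$.

For $(5)\Rightarrow(1)$, compare \cite{BP26}. On a connected $H$-space $C$ the map $(y,w)\mapsto(y,yw)$ is an equivalence. So there is a map $(y,z)\mapsto y\backslash z$ with $y(y\backslash z)\simeq z$, and $y\backslash y$ is homotopic to the unit. Then $x(y\backslash z)$ is a Mal'tsev operation up to homotopy, and Lemma~\ref{lem:strict} gives a strict one $p_C$. Now $X^3$ is the disjoint union of the products of three components. We define $p$ to be $p_C$ on $C\times C\times C$, the first projection on $C\times C'\times C'$ for $C\neq C'$, and the third projection on all other products. This is a Mal'tsev operation.

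For the last statement it remains to recall that a simplicial object in a Mal'tsev variety is a Kan complex \cite{CKP93}.
\end{proof}

The Kan condition cannot be dropped, since $\Delta^1$ is a simplicial lattice. The next example shows why the multiplication had to be constructed by a limit process.

\begin{example}\label{ex:siggers}
Let $A=\Z[\lambda]$ be a polynomial ring, and consider on $A$, or on the simplicial abelian group $K(A,1)$, the idempotent operation
\[t(x_1,x_2,x_3,x_4)=(3\lambda-1)x_1+\lambda x_2+(1-2\lambda)x_3+(1-2\lambda)x_4.\]
It satisfies the Siggers identity $t(x,y,z,x)=t(y,x,y,z)$, and identifying variables shows that it is a Taylor operation. For $\lambda=2/5$ it becomes a convex combination with positive coefficients. So in any term that depends on at least two variables, every non-zero coefficient takes at $2/5$ a value strictly between $0$ and $1$, and is not a unit of $A$. Thus no binary term is invertible in both variables, even if the base point is allowed as a constant.
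\end{example}

We can now place Taylor's theorem next to that of \cite{CKP93}. In a Mal'tsev variety all simplicial algebras are Kan complexes, whereas in a Taylor variety those that are Kan complexes are Mal'tsev.

\begin{coro}
For a variety $\V$, the following conditions are equivalent:
\begin{enumerate}
\item $\V$ is a Taylor variety;
\item every object of $\Simp(\V)$ which is a Kan complex has a strict Mal'tsev operation on its underlying simplicial set;
\item every component of every simplicial or topological $\V$-algebra is weakly equivalent to an $H$-space.
\end{enumerate}
\end{coro}

\begin{proof}
Theorem~\ref{thm:main} gives $(1)\Rightarrow(2)$. It also gives $(2)\Rightarrow(3)$, because $\mathrm{Ex}^\infty$ and the singular complex functor preserve finite products. Finally, $(3)\Rightarrow(1)$ follows from Proposition~\ref{prop:taylor}.
\end{proof}

For a single space we get a dichotomy. In the language of topological social choice \cite{W04}, it says that on a space which is not an $H$-space, every unanimous rule can be assigned a dictator, in a way compatible with composition.

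\begin{coro}
Let $X$ be a connected pointed Kan complex, and let $\mathcal K$ be the clone of those idempotent operations on $\prod_m\pi_mX$ that are induced by pointed maps $X^a\to X$. Then exactly one of the following holds: $X$ is an $H$-space, or $\mathcal K$ has a homomorphism to the clone of projections.
\end{coro}

\begin{proof}
If there is no such homomorphism, then $\mathcal K$ contains a Taylor operation by Proposition~\ref{prop:taylor}, so condition (4) of Theorem~\ref{thm:main} holds. If $X$ is an $H$-space, then $\mathcal K$ contains a Mal'tsev operation, which cannot be sent to a projection.
\end{proof}

\begin{coro}
A compact polyhedron has a continuous Taylor operation if and only if it has a continuous Mal'tsev operation, if and only if its components are $H$-spaces.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to the singular complex. The proof of $(5)\Rightarrow(1)$, including Lemma~\ref{lem:strict}, is valid for a compact polyhedron $X$, since the subspaces of $X^2$ and $X^3$ that it uses are subpolyhedra.
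\end{proof}

\begin{remark}
The whole theory of finite $H$-spaces therefore applies to these polyhedra. For instance, their components satisfy Poincar\'e duality and have $\pi_2=0$ \cite{B61}. For spheres, Adams' theorem \cite{A60} gives back the idempotent case of a result of \cite{T00}: only $S^0$, $S^1$, $S^3$ and $S^7$ have a Taylor operation. The example of $S^7$ also shows that ``$H$-space'' cannot be replaced by ``loop space'' in Theorem~\ref{thm:main}.
\end{remark}

\section{Natural Mal'tsev operations}

Theorem~\ref{thm:fixed} was proved for arbitrary diagrams. This allows us to let the base point vary, and then to pass to sheaves.

\begin{thm}\label{thm:topos}
Let $X$ be an object of an $\infty$-topos, equipped with a Taylor operation. Then $X\to\tau_{\leq0}X$ has a Mal'tsev operation in the slice over $\tau_{\leq0}X$. In particular, a connected object of an $\infty$-topos has a Taylor operation if and only if it has a Mal'tsev operation.
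\end{thm}

\begin{proof}
Assume first that the $\infty$-topos is $\Fun(J,\Sp)$, and put $Q=\tau_{\leq0}X$. Let $J'\to J$ be the left fibration classified by $X$, whose objects are the pairs $(j,x)$ with $x$ a point of $X(j)$. Then
\[\Fun(J,\Sp)_{/X}\simeq\Fun(J',\Sp).\]
Under this equivalence, the second projection of $R=X\times_QX$, pointed by the diagonal, becomes the connected pointed diagram that sends $(j,x)$ to the component of $x$ in $X(j)$. The operation $t$ and a homotopy $t\delta\simeq1_X$ define a pointed operation on it. By Lemma~\ref{lem:point} we obtain a Taylor diagram.

Theorem~\ref{thm:fixed} now gives a unital multiplication $R\times_XR\to R$ over $X$. Write a point of $R\times_XR=X\times_QX\times_QX$ as $(x,y,z)$, where $y$ is the base point. Composing the multiplication with the first projection $R\to X$ gives a map $p(x,y,z)$ over $Q$, and the unit laws read $p(x,y,y)\simeq x$ and $p(y,y,z)\simeq z$.

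A general $\infty$-topos is a left exact localization of some $\Fun(J,\Sp)$. The inclusion preserves products, so $X$ still has a Taylor operation as an object of $\Fun(J,\Sp)$, and the first case applies. The localization functor preserves finite limits and commutes with $\tau_{\leq0}$ \cite[Proposition~5.5.6.28]{L09}. It thus carries $p$ to the required operation.
\end{proof}

No hypothesis on the convergence of Postnikov towers is needed in this statement. For ordinary diagrams the operation can be made strictly natural. Let $\V[p]$ denote the Mal'tsev variety obtained from a variety $\V$ by adding a ternary operation subject only to the Mal'tsev identities.

\begin{coro}\label{coro:diagrams}
Let $\V$ be a Taylor variety and $J$ a small category. Every diagram $X\colon J\to\Simp(\V)$ of connected simplicial algebras admits a pointwise weak equivalence to a diagram that lifts to $\Simp(\V[p])$.
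\end{coro}

\begin{proof}
After applying $\mathrm{Ex}^\infty$ we may assume that the values of $X$ are Kan complexes. Let $\widehat X(j)$ be the Bousfield--Kan homotopy limit of $X$ over $j/J$. The functor $X\mapsto\widehat X$ preserves products, so the natural pointwise weak equivalence $X\to\widehat X$ is a morphism of diagrams of $\V$-algebras. This functor is right adjoint to the bar construction, which sends injective (trivial) cofibrations to projective ones. Hence $\widehat X$ is injectively fibrant; see also \cite[Section~8]{S19}. We conclude by Theorem~\ref{thm:topos} and Lemma~\ref{lem:strict}.
\end{proof}

\begin{remark}
Up to weak equivalence, any diagram of connected simplicial Taylor algebras thus lives in the category of simplicial objects of an exact Mal'tsev category, which is the setting of \cite{D21}. Connectedness is necessary here. For the diagram of all finite lattices, seen as constant simplicial algebras, a natural Mal'tsev operation would preserve the order of the two-element lattice, and this order would then be symmetric.
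\end{remark}

\section{Comparison with Mal'tsev theories}

By a \emph{theory} we mean a one-sorted Lawvere theory in the $\infty$-categorical sense \cite[Appendix~B]{GGN15}. We write $\Mod(T)$ for the $\infty$-category of product-preserving functors $T\to\Sp$, and $\Mod(T)^{\mathrm{conn}}$ for the full subcategory of models whose underlying space is connected. If $T$ is the theory of a variety $\V$, then $\Mod(T)$ is the localization of $\Simp(\V)$ at the weak equivalences \cite[Corollary~5.5.9.3]{L09}. A theory is \emph{Taylor} or \emph{Mal'tsev} if its generic object has an operation of that kind. Mal'tsev theories in this sense are the finitary case of those studied in \cite{BP26}.

So far we have mostly used that $\Fix(X)$ is non-empty. Its contractibility gives more: adding the Mal'tsev operation changes neither the connected models nor the spaces of maps between them.

\begin{thm}\label{thm:theories}
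For every Taylor theory $T$ there is a morphism $T\to T'$ to a Mal'tsev theory such that the forgetful functor
\[\Mod(T')^{\mathrm{conn}}\to\Mod(T)^{\mathrm{conn}}\]
is an equivalence. The theory $T'$ is obtained from $T$ by attaching finitely many cells.
\end{thm}

\begin{proof}
Fix a Taylor operation $t$ of $T$ and a homotopy $t\delta\simeq1$. Let $X$ be a model of $T$ in an $\infty$-category $\E$ with finite products. The projection $X\times X\to X$ is pointed by the diagonal, and $t$ defines a pointed operation on it in the slice over $X$. (If $\E$ lacks pullbacks, form the slice in presheaves on $\E$.) The space of pointed $a$-ary operations on this object is the fibre over $1_X$ of
\[\delta^*\colon\Map_\E(X^{a+1},X)\to\Map_\E(X,X).\]

Let $\Str(X)$ be the space of the following data on this pointed object:
\begin{enumerate}
\item a pointed self-map $d$;
\item a left inverse and a right inverse, with the corresponding homotopies, for each of $h_1,\dots,h_n$;
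\item the same for $\ell_d$;
\item a homotopy $d\simeq\Phi(d)$.
\end{enumerate}
The space of choices of a left and a right inverse of a map is contractible if the map is an equivalence, and empty otherwise. So $\Str(X)$ is the union of the components of $\Fix(X\times X\to X)$ on which $\ell_d$ is an equivalence.

Each item of the list is an operation $X^a\to X$, or a homotopy or higher homotopy between maps already constructed. Hence $\Str(X)$ is built by finitely many pullbacks from the spaces $\Map_\E(X^a,X)$, naturally in $(\E,X)$. Now the $\infty$-category of theories is cocomplete, and the space of $a$-ary operations is corepresented by the free theory on one such operation. The corresponding pushouts therefore give a finite cell extension $T\to T'$ with the following property: the space of extensions to $T'$ of a model $X$ of $T$ in $\E$ is $\Str(X)$. Formula \eqref{eq:mu}, applied to the generic model of $T'$, gives a Mal'tsev operation, as in the proof of Theorem~\ref{thm:topos}.

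Let finally $J$ be a small $\infty$-category. A functor $J\to\Mod(T)^{\mathrm{conn}}$ is a model $X$ of $T$ in $\Fun(J,\Sp)$ with connected values, and its space of lifts to $\Mod(T')^{\mathrm{conn}}$ is $\Str(X)$. As in the proof of Theorem~\ref{thm:topos}, $X\times X\to X$ is a Taylor diagram. By Lemma~\ref{lem:double} and Theorem~\ref{thm:fixed}, $\Str(X)$ is contractible. The forgetful functor thus induces an equivalence on the spaces of functors out of any $J$, so it is an equivalence.
\end{proof}

\begin{remark}
For an idempotent variety, the Taylor condition is also necessary. If it fails, then by Proposition~\ref{prop:taylor} every space is a model, with all operations interpreted as projections. In particular $S^1\vee S^1$ is a connected model with no Mal'tsev operation. Note that $T'$ is a theory in the $\infty$-categorical sense even when $T$ is an ordinary one.
\end{remark}

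A Mal'tsev operation which is a homomorphism for itself comes from an abelian group structure. We end with a counterpart of this fact for Taylor operations.

\begin{thm}
Let $X$ be a connected simplicial set with a strict Taylor operation $t\colon X^n\to X$ which is a homomorphism for $t$. Then $X$ is weakly equivalent to an infinite loop space.
\end{thm}

\begin{proof}
Let $T$ be the ordinary theory generated by an operation $t$, which satisfies the given Taylor identities and commutes with itself, and by a constant $e$. Choosing a vertex makes $X$ a model of $T$. Since $t$ is idempotent, $T$ has a zero object, so its models are functors $T\to\Sp_*$. Moreover $t$ commutes with all operations of $T$, so it defines a natural transformation from the $n$-th power functor of $T$ to the identity.

Let $J\subset\Mod(T)$ be the full subcategory of finite powers of $X$. The evaluation functor $J\times T\to\Sp_*$ is then a Taylor diagram. Theorem~\ref{thm:fixed} provides unital multiplications $\mu_Z\colon Z\times Z\to Z$ which are morphisms of models and are natural in $Z\in J$.

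We claim that a product $Z_1\times Z_2$ in $J$ is also a coproduct, with injections $i_1=(1,*)$ and $i_2=(*,1)$. Consider the maps $h\mapsto(hi_1,hi_2)$ and $(f,g)\mapsto\mu_Z(f\times g)$ between $\Map(Z_1\times Z_2,Z)$ and $\Map(Z_1,Z)\times\Map(Z_2,Z)$. One composite is homotopic to the identity by the unit laws. By naturality of $\mu$, the other is homotopic to precomposition with $\mu_{Z_1\times Z_2}(i_1\times i_2)$. This map is homotopic to the identity, by naturality with respect to the two projections and the unit laws. This proves the claim.

Thus $J$ is semiadditive, and each of its objects is an $E_\infty$-monoid \cite[Section~2]{GGN15}. The underlying space of $X$ is then a connected $E_\infty$-space, and hence an infinite loop space.
\end{proof}

By Hubbuck's theorem \cite{H69}, a connected finite complex with a homotopy commutative unital multiplication has the homotopy type of a torus. So a connected compact polyhedron with a continuous self-commuting Taylor operation is homotopy equivalent to a torus, possibly of dimension $0$.

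\end{document}
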